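\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Higher integrability for fast diffusion]{A short proof of higher integrability for the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gianazza and Schwarzacher proved that $Du^m\in L^{2+\eps}_{\loc}$ for nonnegative weak solutions to fast diffusion equations with measurable coefficients, when $\frac{(n-2)_+}{n+2}<m<1$. We give a short, self-contained proof. The energy is estimated separately on each band $[k<u^m<2k]$, on cylinders whose shape depends only on the number $k$, and the estimates are then integrated in $k$. No cylinders have to be constructed from the solution, there is no alternative between degenerate and non-degenerate regimes, and boundedness of $u$ is not used.
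\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns nonnegative solutions to equations modeled on the \emph{fast diffusion equation}
\[
u_t-\Delta u^m=0,\qquad 0<m<1.
\]
The diffusivity $mu^{m-1}$ takes all values in $(0,\infty)$, so that no single family of parabolic cylinders is suited to the equation. This is the obstacle to proving higher integrability of $Du^m$ by Gehring's method. Gianazza \& Schwarzacher \cite{GS} overcame it in the range
\begin{equation}\label{range}
\frac{(n-2)_+}{n+2}<m<1,
\end{equation}
and our purpose is to give a simpler proof of their theorem.

Let $E\subset\R^n$, $n\ge2$, be open and bounded, and let $E_T=E\times(0,T)$. We study
\begin{equation}\label{PME}
u_t-\dv\A(x,t,u,Du^m)=f\qquad\text{in }E_T,
\end{equation}
where $f\in L^2_{\loc}(E_T)$, and $\A$ is measurable and satisfies, for some $0<\nu\le L$,
\begin{equation}\label{structure}
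\A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\qquad |\A(x,t,u,\xi)|\le L|\xi|.
\end{equation}

\subsection{Weak solutions}
As in \cite{GS}, we call $u\ge0$ a local, weak solution to \eqref{PME}--\eqref{structure} if
\[
u\in C^0_{\loc}\big(0,T;L^{m+1}_{\loc}(E)\big),\qquad u^m\in L^2_{\loc}\big(0,T;W^{1,2}_{\loc}(E)\big),
\]
and, for every $\phi\in C_0^\infty(E_T)$,
\begin{equation}\label{weak}
\int_{E_T}\big(-u\phi_t+\A(x,t,u,Du^m)\cdot D\phi\big)\,dxdt=\int_{E_T}f\phi\,dxdt.
\end{equation}

\begin{thm}[Local higher integrability]\label{thm:main}
Assume \eqref{range}. There is $\eps_o=\eps_o(n,m,\nu,L)>0$ such that every local, weak solution $u\ge0$ to \eqref{PME}--\eqref{structure} with $f\in L^2_{\loc}(E_T)$ satisfies
\[
u^m\in L^{2+\eps}_{\loc}\big(0,T;W^{1,2+\eps}_{\loc}(E)\big)\qquad\text{for all }\eps\in(0,\eps_o].
\]
\end{thm}

For $f\in L^\infty_{\loc}(E_T)$ this is \cite[Theorem~1.1]{GS}. The corresponding scale-invariant estimate is Theorem~\ref{thm:quant}.

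\subsection{Novelty and Significance}
The passage from reverse H\"older inequalities to higher integrability is due to Gehring \cite{Geh}; see \cite{GM,Iw} for its local form. Giaquinta \& Struwe \cite{GSt} applied it to uniformly parabolic systems. Kinnunen \& Lewis \cite{KL} combined it with DiBenedetto's intrinsic scaling \cite{DiB} to treat systems of $p$-Laplacian type. For porous medium equations, the case $m>1$ was settled in \cite{GS0,BDKS}. The range \eqref{range} was settled in \cite{GS} and, independently, by B\"ogelein, Duzaar \& Scheven \cite{BDS}. The latter proof is the simplest one we know of, and it also covers systems. For smaller $m$, see \cite{BDGL,Li}.

The proofs in \cite{GS,BDS} follow a common plan. Using a construction that originates in \cite{Sch}, they attach to each point and each radius a \emph{sub-intrinsic} cylinder, whose shape is determined by averages of $u^{m+1}$. They prove a Vitali-type lemma for this family. They then establish reverse H\"older inequalities in two different regimes, and finally deal with the stopping cylinders that fail to be intrinsic.

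None of these steps is needed here, because we decompose the \emph{range} of $v=u^m$. On the band $[k<v<2k]$ the diffusivity is essentially constant, so the natural cylinders are the balls of one translation-invariant metric. Proposition~\ref{prop:RH} gives a reverse H\"older inequality for the energy of this band on \emph{every} such ball, whatever the size of $u$ there. The price is an error term: $K^{-1}$ times the energy on $[v<2Kk]$, where $K$ is a free parameter. We apply the ordinary Vitali lemma for each fixed $k$ and integrate against $k^{-3/2}dk$. The integration enlarges the error only by a factor $\sqrt K$, so it can be absorbed. The outcome is
\begin{equation}\label{intro-weighted}
v^{-1/2}|Dv|^{2+\eps}\in L^1_{\loc}(E_T)\qquad\text{for every }m\in(0,1).
\end{equation}
Condition \eqref{range} serves only to remove the weight, through Sobolev's inequality. Since it relies on truncations, the argument is scalar, and it does not recover the results of \cite{BDS} for systems.

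The individual devices are known. The convexity proof of the chain rule follows Alt \& Luckhaus \cite{AL}. Cutting the equation off at a high level comes from the theory of renormalized solutions, see Blanchard \& Murat \cite{BM}. Energy estimates on bands of values were used by Boccardo \& Gallou\"et \cite{BG} for measure data. The weighted spatial means are those of \cite{GSt}, and the spatial mollification in Section~\ref{sec:RH} is the one behind compactness theorems of Aubin--Lions type \cite{Sim}. The stopping time, the localization by a distance function and the integration over gradient levels are standard parts of Gehring's lemma \cite{GM,Iw,KL}. What we believe to be new is Proposition~\ref{prop:RH}, together with the integration in $k$ that replaces the intrinsic covering.

\section{Preliminaries}

\subsection{Notation}
Throughout, $0<m<1$, and $u\ge0$ is a local, weak solution to \eqref{PME}--\eqref{structure}. Condition \eqref{range} is assumed only where stated. We write $z=(x,t)$, $dz=dxdt$, and
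\[
q=\frac1m,\qquad v=u^m,\qquad g=|Dv|,\qquad \A=\A(x,t,u,Dv).
\]
Recall that $g=0$ a.e.\ on each level set of $v$. Products such as $v^\sigma g^2$ are set equal to zero on $[v=0]$. For $k,r>0$ let
\[
Q^k_r(z_o)=B_r(x_o)\times(t_o-k^{q-1}r^2,\,t_o+k^{q-1}r^2),\qquad Q_r=Q^1_r(0).
\]
For fixed $k$, these are the balls of the metric $\max\{|x-y|,(k^{1-q}|t-s|)^{1/2}\}$, and $|Q^k_{5r}|=5^{n+2}|Q^k_r|$. Hence Lebesgue's differentiation theorem holds for them. So does Vitali's lemma: a family of balls of bounded radii has a countable, disjoint subfamily whose five-fold enlargements cover its union (see \cite[Chapter~1]{Hei}).

The functions
\begin{equation}\label{scaling}
k^{-q}u,\qquad k^{-1}v,\qquad \frac rk\,\A,\qquad \frac{r^2}k\,f,
\end{equation}
evaluated at $(x_o+rx,\,t_o+k^{q-1}r^2t)$, again satisfy \eqref{PME}--\eqref{structure}, with the same $\nu$ and $L$. This scaling turns $Q_r^k(z_o)$ into $Q_1$ and $g$ into $rg/k$. We keep the name $E_T$ for the rescaled domain.

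\subsection{Constants and data}
The \emph{data} are $n,m,\nu,L$. The letter $\gamma$ stands for constants, at least $1$, that depend only on the data. Any further dependence is shown by a subscript, as in $\gamma_K$.

\subsection{An auxiliary result}
The equation will be used only through the following chain rule.

\begin{lemma}\label{lem:chain}
Let $\Phi\colon[0,\infty)\to\R$ be Lipschitz and piecewise $C^1$, and let $\Psi'(y)=\Phi(y^m)$. Then, in the sense of distributions,
\begin{equation}\label{chain}
\partial_t\Psi(u)=\dv\big(\Phi(v)\A\big)-\Phi'(v)\,\A\cdot Dv+\Phi(v)f.
\end{equation}
\end{lemma}

\begin{proof}
The claim is linear in $(\Phi,\Psi)$, and $\Phi(s)=(\Phi(s)+cs)-cs$ for any $c$. So we may assume that $\Phi$ is nondecreasing, and hence that $\Psi$ is convex. For small $\tau\neq0$ put $[w]_\tau(t)=\frac1\tau\int_t^{t+\tau}w(s)\,ds$. Testing \eqref{weak} with $[\phi]_{-\tau}$ gives
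\begin{equation}\label{steklov}
\int\frac{u(t+\tau)-u(t)}\tau\,\phi\,dz=\int\big(-[\A]_\tau\cdot D\phi+[f]_\tau\phi\big)\,dz.
\end{equation}
Let $0\le\zeta\in C_0^\infty(E_T)$. By approximation we may take $\phi=\zeta\Phi(v)$, because $D\phi\in L^2$ and $\phi$ lies in $L^{q+1}$, the dual of $L^{m+1}$. By convexity,
\[
\big(u(t+\tau)-u(t)\big)\Phi(v(t))\le\Psi(u(t+\tau))-\Psi(u(t)).
\]
Letting $\tau\downarrow0$ in \eqref{steklov}, we obtain $\int(-\A\cdot D\phi+f\phi)\,dz\le-\int\Psi(u)\zeta_t\,dz$. Letting $\tau\uparrow0$, we obtain the opposite inequality. This proves \eqref{chain}, as every test function is a difference of two nonnegative ones.
\end{proof}

\section{Energy Estimates}

\begin{lemma}\label{lem:energy}
Let $Q_3\Subset E_T$, $R\in\{1,2\}$ and $-\frac34\le\sigma\le1$. Then
\[
\sup_{|t|<R^2}\int_{B_R}v^{q+1+\sigma}dx+\int_{Q_R}v^\sigma g^2\,dz
\le\gamma\int_{Q_{R+1}}\big(v^{q+1+\sigma}+v^{2+\sigma}+|f|v^{1+\sigma}\big)\,dz.
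\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. For $j\ge2$ let $v_j=\min\{\max\{v,1/j\},j\}$, and use Lemma~\ref{lem:chain} with $\Phi_j(v)=v\,v_j^\sigma$ and $\Psi_j(0)=0$. Then
\[
\Phi_j'(v)\ge\tfrac14v_j^\sigma,\qquad 0\le\Psi_j(u)\le v^{q+1}v_j^\sigma.
\]
Let $\zeta\in C_0^\infty(Q_{R+1};[0,1])$ equal $1$ on $Q_R$. Multiplying \eqref{chain} by $\zeta^2$ and integrating up to an arbitrary time, we find
\[
\sup_t\int\zeta^2\Psi_j(u)\,dx+\int\zeta^2v_j^\sigma g^2\,dz\le\gamma\int_{Q_{R+1}}v_j^\sigma\big(v^{q+1}+v\,\zeta g+|f|v\big)\,dz.
\]
By Young's inequality we may replace $v\,\zeta g$ by $v^2$. Now let $j\to\infty$, so that $\Psi_j(u)\to\frac q{q+1+\sigma}v^{q+1+\sigma}$. Fatou's lemma applies on the left. Dominated convergence applies on the right, since $v_j^\sigma\le1+v^\sigma$.
\end{proof}

We will work under the normalization
\begin{equation}\label{norm}
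Q_3\Subset E_T,\qquad\fint_{Q_3}v^{q+1}dz\le C_o,\qquad\Lambda:=1+\|f\|_{L^2(Q_3)},
\end{equation}
and we write $C$ for constants that depend only on the data and $C_o$.

\begin{corollary}\label{cor:energy}
Under \eqref{norm},
\begin{equation}\label{low}
\int_{Q_2}\big(1+v^{-3/4}\big)g^2\,dz\le C\Lambda.
\end{equation}
If \eqref{range} holds as well, then $\sigma_o:=1-\frac{(q+1)(n-2)}{2n}$ lies in $(0,1]$, and
\begin{equation}\label{high}
\int_{Q_1}\big(v^{2+2\sigma_o}+v^{\sigma_o}g^2\big)\,dz\le C\Lambda^2.
\end{equation}
\end{corollary}

\begin{proof}
For $R=2$ and $\sigma\in\{0,-\frac34\}$, the right-hand side in Lemma~\ref{lem:energy} is at most $C\Lambda$, by H\"older's inequality. This gives \eqref{low}, and also $\sup_{|t|<4}\int_{B_2}v^{q+1}dx\le C\Lambda$.

The condition $\sigma_o>0$ reads $q(n-2)<n+2$, which is \eqref{range}. Put $\ell=q+1+2\sigma_o=2+\frac2n(q+1)$. On time slices we have the Gagliardo--Nirenberg inequality
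\[
\int_{B_2}v^\ell\,dx\le\gamma\int_{B_2}(g^2+v^2)\,dx\,\Big(\int_{B_2}v^{q+1}dx\Big)^{2/n}.
\]
Hence $\int_{Q_2}v^\ell dz\le C\Lambda^{1+2/n}\le C\Lambda^2$. Since $2+2\sigma_o\le\ell$, the right-hand side in Lemma~\ref{lem:energy} with $R=1$ and $\sigma=\sigma_o$ is at most $\gamma\int_{Q_2}(1+v^\ell+f^2)\,dz$, and \eqref{high} follows.
\end{proof}

\section{A Reverse H\"older Inequality at a Fixed Level}\label{sec:RH}

In the next statement no relation between $k$ and the size of $u$ is assumed.

\begin{proposition}\label{prop:RH}
Let $k,r>0$, $K\ge2$ and $Q^k_{2r}=Q^k_{2r}(z_o)\Subset E_T$. Put $G=g\,\chi_{[v<2Kk]}$. Then
\[
\fint_{Q^k_r}g^2\chi_{[k<v<2k]}\,dz\le\frac\gamma K\fint_{Q^k_{2r}}G^2dz+\gamma_K\Big(\fint_{Q^k_{2r}}G\,dz\Big)^2+\gamma k\fint_{Q^k_{2r}}|f|\,dz,
\]
where $\gamma$ does not depend on $K$.
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $k=r=1$ and $z_o=0$. With
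\[
a=\int_{Q_2}G\,dz,\qquad b=\int_{Q_2}\Big(\frac{G^2}K+|f|\Big)dz,
\]
we must bound the left-hand side by $\gamma b+\gamma_Ka^2$. We cut off the large values of $u$ by setting
\[
h(s)=\min\{1,(2-s/K)_+\},\qquad U=\int_0^uh(y^m)\,dy.
\]
Then $U=u$ on $[v\le K]$, and $DU=qv^{q-1}h(v)Dv$. Moreover,
\begin{equation}\label{h}
|DU|\le\gamma_KG,\qquad|h(v)\A|\le LG,\qquad|h'(v)\,\A\cdot Dv|\le LG^2/K.
\end{equation}

\smallskip\noindent\textbf{Step 1: comparison of $U$ with a constant.}
Lemma~\ref{lem:chain} with $\Phi=h$ and \eqref{h} show that, for $\phi\in C_0^\infty(B_2)$ and $t_1,t_2\in(-4,4)$,
\begin{equation}\label{time}
\Big|\int_{B_2}\big(U(x,t_2)-U(x,t_1)\big)\phi(x)\,dx\Big|\le\gamma\|\phi\|_{C^1}(a+b).
\end{equation}
Fix a standard mollifier $\eta\in C_0^\infty(B_1)$, and set
\[
\bar U(t)=\int U(x,t)\eta(x)\,dx,\qquad c=\bar U(0),\qquad Z=G+|U-\bar U|+a.
\]
By \eqref{time} we have $|\bar U-c|\le\gamma(a+b)$, so that
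\begin{equation}\label{Uc}
G+|U-c|\le\gamma(Z+b)\qquad\text{in }Q_2.
\end{equation}
By \eqref{h} and Poincar\'e's inequality on time slices,
\begin{equation}\label{Z}
\|Z\|_{L^1(Q_2)}\le\gamma_Ka,\qquad\|Z\|_{L^2(Q_2)}\le\gamma_K\|G\|_{L^2(Q_2)}.
\end{equation}
For $0<\rho<\frac12$, let $U_\rho$ be the convolution of $U$ in $x$ with $\rho^{-n}\eta(\cdot/\rho)$. Then
\begin{equation}\label{moll}
\|U-U_\rho\|_{L^2(Q_{3/2})}\le\gamma_K\,\rho\,\|G\|_{L^2(Q_2)},\qquad\sup_{Q_{3/2}}|U_\rho-c|\le\gamma_{K,\rho}(a+b).
\end{equation}
The first bound follows from \eqref{h}. For the second, fix $x\in B_{3/2}$. By \eqref{time}, the oscillation of $U_\rho(x,\cdot)$ on $(-4,4)$ is at most $\gamma_\rho(a+b)$. By \eqref{Uc} and \eqref{Z}, the mean of $|U_\rho(x,\cdot)-c|$ over $(-4,4)$ is at most $\gamma_\rho\|U-c\|_{L^1(Q_2)}\le\gamma_{K,\rho}(a+b)$.

\smallskip\noindent\textbf{Step 2: the energy of the band.}
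Let $P(y)=\min\{\max\{y,1\},2^q\}$ and $W=|P(U)-P(c)|$, so that $W\le2^q$. We apply Lemma~\ref{lem:chain} with
\[
\Phi(v)=h(v)\big(P(U)-P(c)\big),\qquad\Psi(u)=\int_c^U\big(P(y)-P(c)\big)\,dy.
\]
Since $K\ge2$, we have $P(U)=P(v^q)$ and $h=1$ on $[1,2]$. Therefore
\[
\Phi'(v)=qv^{q-1}\chi_{[1<v<2]}+h'(v)\big(P(U)-P(c)\big),
\]
and \eqref{structure} and \eqref{h} give
\[
\Phi'(v)\,\A\cdot Dv\ge\nu g^2\chi_{[1<v<2]}-2^qLG^2/K.
\]
Furthermore $|\Psi(u)|\le|U-c|W$, $|\Phi(v)\A|\le LGW$ and $|\Phi(v)f|\le2^q|f|$. We test \eqref{chain} with a function in $C_0^\infty(Q_{3/2};[0,1])$ that equals $1$ on $Q_1$. Using also \eqref{Uc} and $W\le2^q$, we obtain
\begin{equation}\label{cacc}
\begin{aligned}
\int_{Q_1}g^2\chi_{[1<v<2]}\,dz&\le\gamma b+\gamma\int_{Q_{3/2}}\big(G+|U-c|\big)W\,dz\\
&\le\gamma b+\gamma\int_{Q_{3/2}}ZW\,dz.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3: choice of $\rho$.}
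Since $P$ is $1$-Lipschitz and $\min\{1,b\}\le\sqrt b$, \eqref{moll} yields
\[
W\le|U-U_\rho|+\min\{2^q,|U_\rho-c|\}\le|U-U_\rho|+\gamma_{K,\rho}\big(a+\sqrt b\,\big)\qquad\text{in }Q_{3/2}.
\]
Hence, by \eqref{Z} and \eqref{moll},
\[
\int_{Q_{3/2}}ZW\,dz\le\gamma_K\,\rho\,\|G\|_{L^2(Q_2)}^2+\gamma_{K,\rho}\,a\big(a+\sqrt b\,\big).
\]
Fix $\rho$, depending only on $K$ and the data, so that $\gamma_K\rho\le1/K$. The first term is then at most $b$. By Young's inequality, the second is at most $b+\gamma_Ka^2$. Inserting this in \eqref{cacc} finishes the proof.
\end{proof}

\section{Higher Integrability}

\subsection{Covering}
Assume \eqref{norm}. For $s>0$ and $z\in Q_2$ let
\[
\br s=\max\{s,1/s\},\qquad\omega(z)=\min\{1,\dist(z,\partial Q_2)\},\qquad N=q(n+3),
\]
where the distance is the Euclidean one in $\R^{n+1}$. On $\Omega=Q_2\cap[v>0]$ we define a measure and a threshold by
\[
d\mu=v^{-1/2}\omega\,dz,\qquad\Theta=M\Lambda\Big(\frac{\br v}\omega\Big)^N,
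\]
with $M\ge2^N$ to be chosen. By \eqref{low}, $\int g^2d\mu<\infty$.

\begin{proposition}\label{prop:cover}
There are $\delta\in(0,1)$, depending only on the data, and $M$, depending only on the data and $C_o$, such that for all $\lambda>0$
\begin{equation}\label{level}
\int_{[g>\lambda]}g^2d\mu\le\gamma\lambda\int_{[g>\delta\lambda]}g\,d\mu+2\int_{[\Theta>\lambda]}g^2d\mu+\frac{\gamma\Lambda^2}{1+\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Theta\ge1$, we may assume $\lambda\ge1$. Let $K\ge2$. In the first two steps $k>0$ is fixed, and
\[
e=g^2\chi_{\Omega\cap[k<v<2k]},\qquad S_k=\Omega\cap[k<v<2k]\cap[\Theta\le\lambda<g],
\]
with $e$ extended by zero to $\R^{n+1}$.

\smallskip\noindent\textbf{Step 1: stopping time.}
Let $z\in S_k$. Since $\br{v(z)}\ge\br k/2$,
\begin{equation}\label{lambda}
\lambda\ge2^{-N}M\Lambda\Big(\frac{\br k}{\omega(z)}\Big)^N\ge\br k^2.
\end{equation}
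Put $R=\frac1{40}\,\omega(z)\br k^{-q}$. Every point of $Q^k_{10R}(z)$ is within distance $\omega(z)/2$ of $z$. Hence
\begin{equation}\label{omega}
Q^k_{10R}(z)\Subset Q_2,\qquad\tfrac12\omega(z)\le\omega\le2\omega(z)\quad\text{in }Q^k_{10R}(z).
\end{equation}
Also $|Q^k_R|\ge\gamma^{-1}(\omega(z)/\br k)^N$. For all $r\ge R$, \eqref{low} and \eqref{lambda} therefore give
\[
\fint_{Q^k_r(z)}e\le\frac{C\Lambda}{|Q^k_R|}\le\frac{C\lambda}M<\lambda^2,
\]
once $M$ is fixed larger than the last constant $C$. For a.e.\ $z\in S_k$ these averages tend to $g(z)^2>\lambda^2$ as $r\to0$. For such $z$ there is a largest radius $r_z\in(0,R)$ at which the average equals $\lambda^2$. Thus
\begin{equation}\label{stop}
\fint_{Q^k_{r_z}(z)}e=\lambda^2,\qquad\fint_{Q^k_{10r_z}(z)}e\le\lambda^2.
\end{equation}

\smallskip\noindent\textbf{Step 2: covering of $S_k$.}
Apply Proposition~\ref{prop:RH} on $Q_z^*=Q^k_{2r_z}(z)$. Its left-hand side equals $\lambda^2$, so one of the three terms on its right is at least $\lambda^2/3$. Whichever it is,
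\[
\lambda^2\le\fint_{Q^*_z}\Big(\frac\gamma KG^2+\gamma_K\lambda G+\gamma\frac{k^2}{\lambda^2}f^2\Big).
\]
On $[g\le\lambda]$ we have $G^2\le\lambda G$, so after enlarging $\gamma_K$ we may restrict the first term to $[g>\lambda]$. With $\delta=1/(2\gamma_K)$, the set $[g\le\delta\lambda]$ contributes at most $\lambda^2/2$ to the second term. In the third term, $k^2/\lambda\le\min\{k,1\}$ by \eqref{lambda}. We conclude that $\lambda^2|Q_z^*|\le\int_{Q_z^*}F_k$, where
\[
F_k=\Big(\frac\gamma Kg^2\chi_{[g>\lambda]}+\gamma_K\lambda g\,\chi_{[g>\delta\lambda]}\Big)\chi_{[v<2Kk]}+\gamma\,\frac{\min\{k,1\}}\lambda\,f^2.
\]
By Vitali's lemma there are disjoint cylinders $Q^*_{z_i}$ such that the $Q^k_{10r_{z_i}}(z_i)$ cover almost all of $S_k$. Then \eqref{omega} and \eqref{stop} imply
\begin{equation}\label{onelevel}
\int_{S_k}g^2\omega\,dz\le2\cdot5^{n+2}\sum_i\omega(z_i)\lambda^2|Q^*_{z_i}|\le4\cdot5^{n+2}\int_{Q_2}F_k\,\omega\,dz.
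\end{equation}

\smallskip\noindent\textbf{Step 3: integration in $k$.}
Multiply the outer terms of \eqref{onelevel} by $k^{-3/2}$ and integrate over $k\in(0,\infty)$. For $v>0$,
\[
\int_{v/2}^v\frac{dk}{k^{3/2}}=\frac{2(\sqrt2-1)}{\sqrt v},\qquad
\int_{v/(2K)}^\infty\frac{dk}{k^{3/2}}=\frac{2\sqrt{2K}}{\sqrt v},\qquad
\int_0^\infty\frac{\min\{k,1\}}{k^{3/2}}\,dk=4.
\]
As $g=0$ a.e.\ on $[v=0]$, Tonelli's theorem gives
\[
\int_{[\Theta\le\lambda<g]}g^2d\mu\le\frac\gamma{\sqrt K}\int_{[g>\lambda]}g^2d\mu+\gamma_K\lambda\int_{[g>\delta\lambda]}g\,d\mu+\frac{\gamma\Lambda^2}\lambda.
\]
Fix $K$, depending only on the data, so that $\gamma/\sqrt K\le\frac12$. Adding $\int_{[\Theta>\lambda]}g^2d\mu$ to both sides and absorbing the first term on the right, we arrive at \eqref{level}.
\end{proof}

\subsection{The gradient estimates}
We first prove \eqref{intro-weighted}.

\begin{thm}[Weighted]\label{thm:weighted}
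Let $0<m<1$. There is $\eps_1\in(0,1)$, depending only on the data, such that under \eqref{norm}
\[
\int_{Q_1}v^{-1/2}g^{2+\eps_1}dz\le C\Lambda^2.
\]
\end{thm}

\begin{proof}
Let $0<\eps\le1/(4N)$ and $g_j=\min\{g,j\}$. Multiply \eqref{level} by $\eps\lambda^{\eps-1}$ and integrate over $\lambda\in(0,j)$. Since
\[
g\int_0^{\min\{g/\delta,j\}}\lambda^\eps\,d\lambda\le\delta^{-2}g^2g_j^\eps
\qquad\text{and}\qquad\int_0^\infty\frac{\eps\lambda^{\eps-1}}{1+\lambda}\,d\lambda\le2,
\]
we get
\[
\int g^2g_j^\eps\,d\mu\le\frac{\gamma\eps}{\delta^2}\int g^2g_j^\eps\,d\mu+2\int\Theta^\eps g^2d\mu+\gamma\Lambda^2.
\]
The left-hand side is finite. Fix $\eps=\eps_1$ so small that $\gamma\eps/\delta^2\le\frac12$, absorb, and let $j\to\infty$. Because $N\eps\le\frac14$, estimate \eqref{low} gives
\[
\int\Theta^\eps g^2d\mu\le(M\Lambda)^\eps\int_{Q_2}\big(1+v^{-3/4}\big)g^2dz\le C\Lambda^2.
\]
Hence $\int g^{2+\eps_1}d\mu\le C\Lambda^2$, and it remains to note that $\omega=1$ in $Q_1$.
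\end{proof}

\begin{thm}[Scale-invariant]\label{thm:quant}
Assume \eqref{range}. There is $\eps_o>0$, depending only on the data, with the following property. If $Q^k_{3r}=Q^k_{3r}(z_o)\Subset E_T$ and
\begin{equation}\label{sub}
\fint_{Q^k_{3r}}u^{m+1}dz\le C_o\,k^{q+1},
\end{equation}
then $u^m\in L^{2+\eps_o}(Q^k_r)$ and
\[
\fint_{Q^k_r}|Du^m|^{2+\eps_o}dz\le C\Big(\frac kr\Big)^{\eps_o}\Big(\frac{k^2}{r^2}+r^2\fint_{Q^k_{3r}}f^2dz\Big),
\]
where $C$ depends only on the data and $C_o$.
\end{thm}

\begin{proof}
By \eqref{scaling} we may take $k=r=1$ and $z_o=0$, so that \eqref{norm} holds. Let $\vartheta=2\sigma_o/(1+2\sigma_o)$ and $\eps_o=\vartheta\eps_1$. Then, almost everywhere,
\[
g^{2+\eps_o}=\big(v^{-1/2}g^{2+\eps_1}\big)^\vartheta\big(v^{\sigma_o}g^2\big)^{1-\vartheta}\le v^{-1/2}g^{2+\eps_1}+v^{\sigma_o}g^2.
\]
Theorem~\ref{thm:weighted} and \eqref{high} yield $\int_{Q_1}g^{2+\eps_o}dz\le C\Lambda^2$, which is the asserted estimate. Since $\eps_o\le2\sigma_o$, \eqref{high} also shows that $v\in L^{2+\eps_o}(Q_1)$.
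\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each point of $E_T$ is the center of a cylinder $Q^1_{3r}\Subset E_T$, on which \eqref{sub} holds with $k=1$ and some finite $C_o$. Theorem~\ref{thm:quant} applies there, and its exponent $\eps_o$ does not depend on $C_o$.
\end{proof}

\begin{remark}
Put $\theta=k^{q-1}$, $S=\theta r^2$ and $2p=2+\eps_o$. Then \eqref{sub} says that the cylinder is sub-intrinsic in the sense of \cite{GS}. By Young's inequality, Theorem~\ref{thm:quant} gives an estimate of the type stated there:
\[
\Big(\fint_{Q^k_r}|Du^m|^{2p}dz\Big)^{1/p}\le r^2\Big(\fint_{Q^k_{3r}}|f|^{2p}dz\Big)^{1/p}+C\,\frac{\theta^{\frac{m+1}{1-m}}}S.
\]
The choice $k=1$ corresponds to standard parabolic cylinders.
\end{remark}

\begin{remark}
Condition \eqref{range} was used only to obtain $v\in L^{q+1+2\sigma_o}_{\loc}$ for some $\sigma_o\in(0,1]$. Hence the conclusion of Theorem~\ref{thm:main} also holds for $0<m\le\frac{n-2}{n+2}$, provided $u\in L^s_{\loc}(E_T)$ for some $s>m+1$; in this case $\eps_o$ depends on $s$ as well. In that range, \cite{BDGL} treats systems with a right-hand side in divergence form, under the condition $s>\frac n2(1-m)$.
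\end{remark}

\end{document}
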